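# Kibble-Zurek scaling of the surviving vortices in a harmonically trapped superfluid

Claude

*Autonomous unpublished manuscript*

**The vortex number in a trapped, quenched superfluid is usually compared with an exponent obtained from causality alone. Here, we determine this number throughout a linear quench, including vortex annihilation, in the self-consistent (Hartree) Ginzburg-Landau theory with weak noise. We prove upper and lower bounds that match up to logarithms. The causality exponent correctly counts the vortices born in the central region, but the largest population present at any one time is only the square root of that count. At the end of the ramp, the exponent takes the values 1, 5/2 and 1/2 as the quench is slowed, and never the accepted mean-field value 2.**

A system cooled through a continuous transition at a finite rate orders in independent domains and is left with topological defects. The Kibble-Zurek (KZ) theory relates the domain size $\hat\xi$ and the freeze-out time $\hat t$ to the quench time $\tau$ through the critical exponents $\nu$ and $z$ [1]. In a trap, the transition spreads outward as a front, and a front slower than $\hat\xi/\hat t$ is expected to make few defects [2]. For a harmonic trap this confines nucleation to a disc of radius $r_*$. Del Campo, Retzker and Plenio [3] thus estimated

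$$N_{\rm KZ}\sim (r_*/\hat\xi)^2\propto\tau^{-\alpha},\qquad \alpha=\frac{2(1+2\nu)}{1+\nu z},\tag{1}$$

which gives $\alpha=2$ in mean-field theory and $7/3$ in model F.

Atomic gases have tested this prediction. Ko, Park and Shin measured $\alpha=2.24(9)$ across the BEC-BCS crossover and interpreted it through Eq. (1) [4]. A uniform Fermi gas later confirmed the homogeneous KZ exponent [5]. A harmonically trapped Bose gas, however, gave $1.8(1)$, and trapped samples proved sensitive to the cooling rate after the onset of condensation [6, 7]. Coarsening is known to modify KZ scaling in uniform systems [8]. Its relevance behind a moving front has been noted [3, 9], but we know of no derivation of the trap law with causality and coarsening acting together.

Here, we derive that law from an equation of motion. The key point is that the front needs a time of order $\hat t\sqrt{N_{\rm KZ}}$ to cross the nucleation disc. Whenever Eq. (1) predicts many vortices, the first ones are therefore old before the last ones are born.

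We model an oblate gas by a complex field in two dimensions. In microscopic units,

$$\partial_t\psi=\Delta\psi+(\epsilon-\rho)\psi+\sqrt\sigma\,\eta,\qquad \epsilon=\frac t\tau-\frac{r^2}{R^2},\qquad \rho(x,t)=\langle|\psi(x,t)|^2\rangle.\tag{2}$$

The noise is circular Gaussian, with $\langle\eta(x,t)\eta^*(y,s)\rangle=e^{-|x-y|^2}\delta(t-s)$, and acts everywhere at all times. The field vanishes at $t=-\tau$ and on a distant wall at $r=2R$. The ramp ends at $t=\tau$, when the condensate has radius $R$. Equation (2) is the standard Gaussian closure of relaxational dynamics, exact for infinitely many field components, and its zeros are identified with vortices [10]. Let $N(t)$ be the mean number of zeros in the condensate $\{\epsilon\ge0,\ \rho\ge1/\tau\}$.

In this model $\hat t=\tau^{1/2}$ and $\hat\xi=\tau^{1/4}$. Define

$$P=R^2/\tau,\qquad r_*=P\tau^{1/4},\qquad L=\ln\tau,\qquad t_b=L^3\sqrt\tau .$$

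The front lies at $r_f=\sqrt{Pt}$, and Eq. (1) reads $N_{\rm KZ}\sim P^2$. We write $X\preccurlyeq Y$ if $X\le L^CY$ for a constant $C$, and $X\approx Y$ if this holds in both directions.

**Theorem.** *There is an absolute constant $K_0$ with the following property. Fix $K\ge K_0$ and $\gamma>0$, and suppose that $\tau^{-K}\le\sigma\le\tau^{-K_0}$ and $\tau^\gamma\le P\le\tau$. Then, for large $\tau$ and uniformly in $t_b\le t\le\tau$:*

*(i) The vortex number is*

$$N(t)\approx\min\Big(P,\ \frac{r_*^2}{t}\Big)+\sqrt P.\tag{3}$$

*(ii) The contribution from $r\ge2L^7\max(r_*,\sqrt t)$ is $\preccurlyeq\sqrt P$.*

*(iii) Suppose $r_*\le R/2$. Cut the disc $r\le r_*$ into rings that the front crosses in a time $t_b$ each, and count each ring a time $t_b$ after the front has left it. The sum of these counts is $\approx P^2$.*

The proof is in the Supplementary Materials. Parts (ii) and (iii) establish the two premises of Eq. (1) for this model: the slow front leaves few vortices, and the fast front creates them at the KZ density. Part (i) shows that the population nevertheless peaks at $\approx\sqrt{N_{\rm KZ}}$. At the end of the ramp it gives three regimes.

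| Quench time | $N(\tau)$ | Exponent | Exponent from causality alone |
|---|---|---|---|
| $R\le\tau\le R^{4/3}$ | $R^2/\tau$ | 1 | 1/2 |
| $R^{4/3}\le\tau\le R^{3/2}$ | $R^4/\tau^{5/2}$ | 5/2 | 2 |
| $R^{3/2}\le\tau\le R^{2/(1+\gamma)}$ | $R/\tau^{1/2}$ | 1/2 | 2 |

In the first regime the whole cloud nucleates vortices and then coarsens. In the second only the central disc does so. In the third the count is dominated by the angular phase pattern that the slow front carries outward. A coupling constant multiplying $\rho$ can be absorbed into $\sigma$, so these exponents do not depend on the interaction strength within the stated noise range.

The theorem concerns Eq. (2), which omits second sound, reactive dynamics and nonlinear vortex cores. It does not fit the value in Ref. [4], where the vortex numbers are too small for the asymptotics, and it does not describe saturation. It does show that an exponent above 2 can occur with mean-field $\nu$ and $z$, so such an exponent is not by itself evidence for model F.

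Two further remarks are heuristic. If vortices keep a constant mobility during the ramp, the estimate $N\sim r_*^2/\tau$ suggests replacing Eq. (1) by $\alpha=1+2(1+\nu)/(1+\nu z)$, which is $8/3$ for model F. If they instead freeze soon after birth, as the uniform-gas data suggest [5], the count in (iii) is the relevant one. A two-step ramp can separate these cases, since in the first the central vortex number should be proportional to the second cooling rate. The exponents measured for this dependence in trapped Bose gases are $1.3(2)$ and $1.16(7)$ [6, 7]. The same measurement in a trapped Fermi gas would test the interpretation of its KZ exponent.

## References

1. T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985).
2. T. W. B. Kibble, G. E. Volovik, JETP Lett. **65**, 102 (1997); J. Dziarmaga, P. Laguna, W. H. Zurek, Phys. Rev. Lett. **82**, 4749 (1999); N. B. Kopnin, E. V. Thuneberg, Phys. Rev. Lett. **83**, 116 (1999).
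3. A. del Campo, A. Retzker, M. B. Plenio, New J. Phys. **13**, 083022 (2011).
4. B. Ko, J. W. Park, Y. Shin, Nat. Phys. **15**, 1227 (2019).
5. K. Lee, S. Kim, T. Kim, Y. Shin, arXiv:2310.05437.
6. J. Goo et al., Phys. Rev. Lett. **128**, 135701 (2022).
7. T. Rabga, Y. Lee, D. Bae, M. Kim, Y. Shin, Phys. Rev. A **108**, 023315 (2023).
8. G. Biroli, L. F. Cugliandolo, A. Sicilia, Phys. Rev. E **81**, 050101 (2010); A. Chandran, A. Erez, S. S. Gubser, S. L. Sondhi, Phys. Rev. B **86**, 064304 (2012); P. M. Chesler, A. M. García-García, H. Liu, Phys. Rev. X **5**, 021015 (2015).
9. J. A. Sauls, arXiv:2605.22768.
10. F. Liu, G. F. Mazenko, Phys. Rev. B **46**, 5963 (1992); A. J. Bray, Adv. Phys. **43**, 357 (1994); G. Karra, R. J. Rivers, Phys. Rev. Lett. **81**, 3707 (1998).
11. J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), ch. 6; A. Edelman, E. Kostlan, Bull. Amer. Math. Soc. **32**, 1 (1995).
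12. J. Moser, Comm. Pure Appl. Math. **17**, 101 (1964).
13. D. G. Aronson, H. F. Weinberger, Adv. Math. **30**, 33 (1978).
14. P. Li, S.-T. Yau, Acta Math. **156**, 153 (1986).

# Supplementary Materials

## Materials and Methods

We write $\lesssim$ and $\asymp$ for bounds up to constants, which may depend on $K$ and $\gamma$. A term is *negligible* if it is $\lesssim\tau^C\sqrt\sigma$ with an absolute exponent $C$. This includes $e^{-cL^2}$. Finitely many such terms occur, and $K_0$ is chosen to make all of them smaller than $\tau^{-20}$.

### 1. Path representation and vortex counting

Let $\|\cdot\|$ be the root mean square over the noise. Put $f=\|\psi\|$, $u=\psi/f$ and $q=\epsilon-\rho\le1$.

Let $X_s$, $s\le t$, be Brownian motion with generator $\Delta$, run backward in time from $X_t=x$. Set $W_s=\exp\int_s^tq(X_{s'},s')\,ds'$, with $W_s=0$ once the path has hit the wall. The *weight* of a set of paths is $E[W_s;\text{set}]$, and the total weight is $Z(x,t;s)=EW_s$. For two independent paths, the Feynman-Kac formula gives

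$$\langle\psi(x,t)\psi^*(x',t)\rangle=\sigma\int_{-\tau}^tE\big[W_sW'_s\,e^{-|X_s-X'_s|^2}\big]ds\ \ge0.\tag{S1}$$

At $x=x'$ this is a Volterra equation for $\rho$. Picard iteration gives a unique solution, which is therefore radial. By Itô's formula,

$$(\partial_t-\Delta)\rho=2q\rho-2\|\nabla\psi\|^2+\sigma .\tag{S2}$$

The maximum principle yields $\rho\le2$ and $|q|\le7$. Applying Cauchy-Schwarz to (S1) over the $O(R^2)$ unit squares of the disc gives

$$\sigma R^{-2}\int Z^2ds\lesssim\rho\le\sigma\int Z^2ds.\tag{S3}$$

Since $W_s\le eW_{s'}$ for $s\le s'\le s+1$, it follows that $Z\lesssim R/\sqrt\sigma$, so $\ln Z\lesssim L$. Summing over integer time lags also gives $EW_S\lesssim\tau R/\sqrt\sigma$ for every stopping time $S$.

The field is smooth and Gaussian, with independent, identically distributed real and imaginary parts of positive variance. The Kac-Rice formula [11] gives its mean zero density as $n=(2\pi)^{-1}\sqrt{\det\langle\partial_iu\,\partial_ju^*\rangle}$. By reflection symmetry this matrix is diagonal in polar coordinates. Hence

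$$n\lesssim\|\nabla\psi\|^2/\rho,\qquad \text{mean number in an annulus}=\int\|\partial_ru\|\,\|\partial_\theta u\|\,dr.\tag{S4}$$

### 2. Condensate formation and local coarsening

Define the local age $a=\tau\epsilon=t-r^2/P$, and

$$w=\frac rP,\qquad A_0=L^2\big[\sqrt\tau+(\tau w^2)^{1/3}\big],\qquad A=|a|+A_0,\qquad \mu=\frac A\tau,$$

$$d=\min\big(\sqrt A,\ A/w,\ r+L^2/\sqrt\mu\big).$$

Then $\mu d^2\ge L^4$. If $t\ge t_b$ and $a\ge-A_0$, then $A_0=o(t)$ and $A\lesssim t$. A *bulk point* is one with $a\ge A_0$ and $r\ge L^2/\sqrt\mu$.

**Lemma 1.** *Wherever $a\ge-3A_0$,*

$$|q|\lesssim L^6/d^2,\qquad\|\nabla\psi\|\lesssim L^4f/d+\text{negligible}.$$

*At bulk points, $\rho\ge\epsilon/2$.*

*Proof.* Take the cylinder $Q=B(x,D)\times[t-D^2,t]$, with $D=cd$ and $c$ small. We shrink it by a fixed factor at each step below, and $\chi$ denotes a cutoff on its scale. On $Q$ the age changes by $O(cA)$, so $|\epsilon|\lesssim\mu$. Also $|\nabla\epsilon|\lesssim\mu/d$ and $|\partial_t\epsilon|+|\Delta\epsilon|\lesssim\mu/d^2$. Comparing (S2) with the Keller-Osserman barrier

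$$C\Big[\mu+\frac1{s-t+D^2}+\frac{D^2}{(D^2-|y-x|^2)^2}\Big]$$

gives $\rho\lesssim\mu$, and hence $|q|\lesssim\mu$.

*Non-bulk points.* Here $\mu d^2\lesssim L^6$, which proves the bound on $q$. Let $p_h$ be the heat kernel, with $h\le1/\mu$. Paths that stay in $Q$ for a time $h$ have $W\gtrsim1$, and the others have probability at most $e^{-cL^2}$. By (S1) and the independence of later noise,

$$\|p_h*(\chi\psi)(x,t-h)\|\lesssim f(x,t)+e^{-cL^2}.$$

Moreover, $|\nabla p_h|\le Lp_h/\sqrt h$ outside a tail of mass $e^{-cL^2}/\sqrt h$. Because covariances are nonnegative, replacing a kernel by a bound on its modulus can only increase the norm. Duhamel's formula over a time $1/\mu$ therefore gives $\|\nabla\psi\|\lesssim L\sqrt\mu f+\text{negligible}$, as required.

*Bulk points.* Here $\epsilon\asymp\mu$ and $r\gtrsim d$ on $Q$. We use Moser's logarithmic estimate [12]. Test $\partial_t\ln Z=\Delta\ln Z+|\nabla\ln Z|^2+q$ against $\chi^2$ and use $Z(\cdot,s;s)=1$. For any times $s<s'$ of $Q$,

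$$\int_s^{s'}\!\!\int\chi^2q\le\int\chi^2\ln Z(\cdot,s';s)+(s'-s)\int|\nabla\chi|^2\lesssim Ld^2.\tag{S5}$$

Let $\mathcal E=\|\nabla\psi\|^2+q^2/2$. Rewrite (S2) as

$$\|\nabla\psi\|^2+q^2=\epsilon q+\tfrac12(\Delta\rho-\partial_t\rho+\sigma).$$

Multiply by $\chi^2/\epsilon$ and integrate by parts. The last term contributes $O(d^2)$, so (S5) gives $\iint\chi^2\mathcal E\lesssim\mu Ld^2$.

With $b=\Delta\psi+q\psi$, Itô's formula gives

$$\partial_t\mathcal E=2\nabla\cdot\mathrm{Re}\langle b^*\nabla\psi\rangle-2\|b\|^2+(\tau^{-1}-\sigma)q+4\sigma,$$

and therefore

$$\frac d{dt}\int\chi^2\mathcal E\le2\int|\nabla\chi|^2\mathcal E+\int\chi^2\big[(\tau^{-1}-\sigma)q+4\sigma\big].$$

Integrate from an early time at which $\int\chi^2\mathcal E\lesssim\mu L$, using (S5) and $d^2/\tau\le\mu$. The same bound then holds at all later times. By radial symmetry, $\int\mathcal E\,dr\lesssim\mu L/d$ across the cylinder.

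Since $|\partial_rq|\le|\partial_r\epsilon|+2f\|\nabla\psi\|$, we have $\int(\partial_rq)^2dr\lesssim\mu^2L/d$. The one-dimensional Sobolev inequality gives $\sup q^2\lesssim\mu^{3/2}L/d\le\mu^2/L$. Hence $\rho\ge\epsilon/2$.

Next, (S2) is equivalent to $(\partial_t-\Delta+2\rho)q=2\|\nabla\psi\|^2+O(\mu/d^2)$. Boundary values contribute $O(\mu e^{-c\sqrt\mu d})$, so comparison yields

$$|q(\cdot,s)|\lesssim d^{-2}+\int_0^\infty e^{-c\mu h}\,p_h*\big(1_Q\|\nabla\psi\|^2\big)(\cdot,s-h)\,dh.\tag{S6}$$

Integrating over space gives $\int|q|\,d^2x\lesssim L$, and so $\int|q|\,dr\lesssim L/d$.

The integral of $|\nabla p_h|$ along any circle is $O(1/h)$. Duhamel's formula with a space-time cutoff now gives

$$\|\nabla\psi\|\lesssim\frac{\sqrt\mu}d+\sqrt\sigma\,d+\sqrt\mu\int_0^{d^2}\min\Big(\frac\mu{\sqrt h},\frac L{d\,h}\Big)dh\lesssim\frac{\sqrt\mu\,L^2}d.$$

Inserting this in (S6) gives $|q|\lesssim L^4/d^2$. ∎

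In particular, $n\preccurlyeq d^{-2}$ throughout the condensate.

### 3. Propagation of phase information

Start a path at $(x,t)$, with $t\ge t_b$ and $a\ge-jA_0$, where $j=0$ or $1$. Cut it into consecutive steps of duration $T=d^2/L^8$, with $d$ evaluated at the start of each step. Call the path *good* if $a\ge-(j+1)A_0$ throughout and it moves at most $d/L^3$ within each step.

Put $\Theta=\int_s^t|X_{s'}|^{-2}ds'$. Given the radial motion, the angular increment is Gaussian with variance $2\Theta$. The weights are radial and preserve this property.

**Lemma 2.** *For any end time $s$, the paths that are not good have weight at most $e^{-cL^2}$. If $r\ge L^6\sqrt A$ initially, a good path has at most two stages.*

1. *For a time $O(A)$, it stays within $O(L^5\sqrt A)$ of $x$. Here $A$ is the initial value.*
2. *Afterward it stays in the layer $A\lesssim L^{12}w^2$, where $|X_{s'}|^2=(1+o(1))Ps'$ and $|X_{s'}|\gtrsim r_*/L^5$.*

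*Consequently $|X_{s'}|\le2r$ and $\Theta\lesssim Lt/r^2$. The second stage is absent if $r\le r_*/L^6$.*

*Proof.* To violate the age condition, a path must reach $a=-(j+\frac12)A_0$ and then leave a cylinder of size $cd$ on which $q\le-c\mu$. That exit has weight $\lesssim e^{-c\sqrt\mu d}\le e^{-cL^2}$.

During a step, Lemma 1 gives $\int q\le1$ until the displacement reaches $d/L^3=L\sqrt T$. This displacement has probability at most $4e^{-L^2/8}$. There are $O(\tau L^4)$ steps, and by Section 1 the weights before and after a violation are polynomial in $\tau$. The strong Markov property proves the first claim.

Call a step *free* if $A\ge L^{12}w^2$ at its start. While $r\ge\sqrt A$, a free step has $d=\sqrt A$. It changes $r^2/P$ by $O(wd/L^3)=O(T/L)$, so it lowers the age by $(1+o(1))A/L^8$.

A run of free steps thus spends $O(L^8)$ steps in each dyadic range of $A$, and each step moves at most $\sqrt A/L^3$. Summing over the ranges, the run lasts $O(A)$ and moves $O(L^5\sqrt A)=o(r)$. This also preserves the condition $r\ge\sqrt A$. The initial run is the first stage.

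At the start of a non-free step, $A<L^{12}w^2$ and $r>P\sqrt A/L^6$. The step changes $A$ and $w$ by factors $1+o(1)$. The preceding estimate applies to any free run that follows, and that run ends at another non-free step or at time $s$. Hence $A\lesssim L^{12}w^2$ persists with a fixed constant.

In this layer $|a|=o(r^2/P)$, and $A\ge L^2\sqrt\tau$ forces $r\gtrsim r_*/L^5$. Finally, $\Theta\lesssim A/r^2+\int_1^\tau ds'/(Ps')\lesssim Lt/r^2$. ∎

### 4. Suppression of new fluctuations at a slow front

Let $t_0=L^2P\sqrt\tau$, the time at which the front reaches $Lr_*$.

**Lemma 3.** *For $t\ge s\ge t_0$, we have $Z(x,t;s)\lesssim\tau^{7/2}$ everywhere, and $f\gtrsim\tau^{-5/2}$ where $a\ge0$.*

*Proof.* The function $F=\sqrt\sigma\int_{-\tau}^tZ\,ds$ solves $\partial_tF=\Delta F+qF+\sqrt\sigma$. By (S3) and $R\le\tau$, we have $F\lesssim\tau^{3/2}f$.

Conversely, $\sup_sZ\le e(1+\int Z\,ds)$ and (S3) give $\rho\le e(\sqrt\sigma+F)F$. For $t\ge0$ and $r\le3R/2$, boundedness of $q$ gives $F\gtrsim\sqrt\sigma$. In that region,

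$$\partial_tF\ge\Delta F+(\epsilon-CF^2)F.$$

We now use a standard subsolution argument [13]. Put $w_f=\sqrt{t/P}\ge L\tau^{1/4}$ and $\ell=(\tau/w_f)^{1/3}$. Any $x$ with $a\ge0$ lies within $20\ell$ of a point $y$ with $|y|\le r_f-20\ell$. On $B(y,\ell)\times[t-w_f\ell,t]$ we have $\epsilon\ge30/\ell^2$, while the lowest Dirichlet eigenvalue of the ball is below $6/\ell^2$.

A multiple of the corresponding eigenfunction, growing at rate $1/\ell^2$ and capped at height $c/\ell$, is therefore a subsolution. Starting from $c\sqrt\sigma$, it reaches the cap in a time $O(L\ell^2)$. The available time is $w_f\ell\ge L^{4/3}\ell^2$. Hence $F\gtrsim1/\ell$ on $B(y,\ell/2)$ at time $t-\ell^2$.

On $B(x,40\ell)\times[t-\ell^2,t]$, the function $\min(F,1/\ell)$ is a supersolution of the heat equation with absorption $C/\ell^2$. Thus $F(x,t)\gtrsim1/\ell$, and in particular $F\ge1/\tau$ where $a\ge0$. This proves the bound on $f$.

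Since $q\le1$ where $a\ge0$ and $q\le0$ elsewhere, we have $q\le\tau F$ after $t_0$. So $1+(t-s)\tau F$ is a supersolution of the equation for $Z$, which proves the bound on $Z$. ∎

The exponents in Lemma 3 do not depend on $\sigma$. Noise injected after $t_0$ therefore contributes negligibly to $\psi$. The same holds for $\partial_\theta\psi$, which solves the same linear equation with noise $\partial_\theta\eta$, and for $\nabla\psi$ away from the wall, by parabolic regularity.

**Lemma 4.** *If $t\ge2t_0$, $a\ge-A_0$ and $r\ge L^6\sqrt A$, then $\|\partial_\theta\psi\|\lesssim(r/\sqrt t)f+\text{negligible}$.*

*Proof.* Represent $\psi(x,t)$ by paths ending at time $t/2$, and retain those with $\sup|X|\le2r$. The equation for $\partial_\theta\psi$ and (S3) give the crude bound $\|\partial_\theta\psi\|\lesssim R^2$. By Lemmas 2 and 3, the discarded part and its angular derivative are negligible.

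The retained part is a positive mixture of fields $S_\Theta\psi(r',\cdot,t/2)$, where $S_\Theta=e^{\Theta\partial_\theta^2}$ and $\Theta\ge t/8r^2$. Its squared norm is a positive mixture of integrals $\int_{\mathbb R}k_{\Theta+\Theta'}(\theta)g(\theta)\,d\theta$. Here $k$ is the one-dimensional heat kernel, and $g\ge0$ is a covariance from (S1).

For the angular derivative, $k$ is replaced by $-k''$. The elementary inequality $-k_\Theta''\le k_\Theta/(2\Theta)$, of Li-Yau type [14], completes the proof. ∎

### 5. Counting vortices outside the nucleation disc

We prove part (ii). Let $r_1=L^7\max(r_*,\sqrt t)$ and $t_1=r_1^2/P\ge2t_0$. Consider $2r_1\le r\le r_f$, so that $t\ge4t_1$.

With $\delta=\tau^{-7}$, define $\phi_1=\psi/(f+\delta)$ at time $t_1$. Let $\tilde E$ be the expectation for paths reweighted by $W_{t_1}(f+\delta)(X_{t_1},t_1)/Y$, where $Y$ is the normalization. Put

$$\phi(x)=\tilde E\,\phi_1(X_{t_1}).$$

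Then $Y\phi$ is exactly the part of $\psi(x,t)$ generated before $t_1$. By Section 4, $Y\gtrsim\tau^{-5/2}$, and up to a negligible error,

$$\|\partial_ru\|\le\|\partial_r\phi\|/\|\phi\|.\tag{S7}$$

Paths that are not good have reweighted probability at most $e^{-cL^2}$. A good path must be in its second stage by time $t_1$, since otherwise its radius would exceed $1.9r_1$ and its age would be below $-A_0$. It therefore ends in the radial interval

$$I=\{-A_0\le a\le CL^{12}(r_1/P)^2\}\quad\text{at time }t_1,$$

on which $r\asymp r_1$. Using $|dr|=|da|/2w$, Lemmas 1 and 4 give

$$\int_I\|\partial_r\phi_1\|\,dr\preccurlyeq1+\int\Big(\frac1{w\sqrt A}+\frac1A\Big)da\preccurlyeq1,\qquad\sup_I\|\partial_\theta\phi_1\|\lesssim\sqrt P.\tag{S8}$$

*Radial variation of $\phi$.* Under $\tilde E$, the radius is a continuous one-dimensional Markov process, namely a Doob transform. Start copies from a finite increasing grid of radii $r^i$ in $[2r_1,r_f]$, and merge them when they meet. They remain ordered, so their end radii $y^i$ increase with $i$ while their values $\Theta^i$ decrease.

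We have $\phi(r^i,\cdot)=\tilde E\,S_{\Theta^i}\phi_1(y^i,\cdot)$. By rotation invariance, $S_\Theta$ is a contraction and $\partial_\Theta S_\Theta$ has norm at most $\int|k''_\Theta|\le1/\Theta$. Since $\|\phi_1\|\le1$, whenever the two extreme radial paths end in $I$,

$$\sum_i\big\|S_{\Theta^{i+1}}\phi_1(y^{i+1})-S_{\Theta^i}\phi_1(y^i)\big\|\le\int_I\|\partial_r\phi_1\|\,dr+\ln\frac{\max\Theta^i}{\min\Theta^i}.$$

By Lemma 2, outside an event of probability $e^{-cL^2}$, they do end in $I$ and the logarithm is $O(L)$. On that event the sum is at most twice the number of grid points.

Parabolic regularity and the lower bound on $Y$ bound the $C^{1,1/2}$ norm of $\phi$ by a power of $\tau$. A grid with polynomially many points therefore approximates the total variation to within 1. Hence

$$\int_{2r_1}^{r_f}\|\partial_r\phi\|\,dr\preccurlyeq1.\tag{S9}$$

*Size of $\phi$.* The reweighted probability of ending where $f<\delta$ is at most $2\delta Z/Y\lesssim1/\tau$. So, with probability at least $1/2$, the path ends in $I$, within an angle $L\sqrt t/r$ of $x$, at a point where $\|\phi_1\|\ge1/2$.

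By (S8), this sector can be cut into $J\preccurlyeq\sqrt{Pt}/r$ cells, on each of which $\phi_1$ varies by at most $1/4$ in norm. At two such endpoints in the same cell, the values of $\phi_1$ have covariance at least $1/8$. All other covariances are nonnegative. Two independent paths end at such points in a common cell with probability at least $1/(4J)$, so

$$\|\phi\|^{-2}\le32J\preccurlyeq\sqrt{Pt}/r.$$

Combining this with (S4), (S7), (S9) and Lemma 4, the outer vortex number is

$$\preccurlyeq\ \sup_{r\le\sqrt{Pt}}\Big(\frac{\sqrt{Pt}}r\Big)^{1/2}\frac r{\sqrt t}=\sqrt P.\qquad∎$$

### 6. The total vortex number

*Upper bounds.* Suppose first that $t\le8t_1$. Then $r_1=L^7r_*$, since otherwise $t_1=L^{14}t/P\ll t$. Thus $w\preccurlyeq\tau^{1/4}$ in the condensate, and Lemma 1 gives

$$n\preccurlyeq A^{-1}+(1+r)^{-2}.\tag{S10}$$

The area element is $\pi P\,|da|$, so $N\preccurlyeq P$. In this range $P\preccurlyeq r_*^2/t$.

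If $t>8t_1$, the region $r\le2r_1$ has $A\asymp t$ and $w^2\le A$. So (S10) holds there too, and the region contributes $\preccurlyeq r_*^2/t+1$, with $r_*^2/t\le P$. Part (ii) covers the rest. This proves the upper bound in (i). For (iii), Eq. (S10) holds with $A\asymp t_b$, and the sum is $\preccurlyeq r_*^2/\sqrt\tau=P^2$.

*Lower bounds in the central disc.* Take an annulus of bulk points with comparable values of $A$ and of $r$, with $L^6\sqrt A\le r\le r_*/L^6$, and of width $\lambda\gg L^5\sqrt A$. It lies in the condensate by Lemma 1.

By Lemma 2 and (S1), two of its points at distance at least $CL^5\sqrt A$ have covariance at most $e^{-cL^2}$. Their values of $u$ thus differ by at least 1 in norm. Hence

$$\|\partial_\theta u\|\gtrsim\frac r{L^5\sqrt A},\qquad\int\|\partial_ru\|\,dr\gtrsim\frac\lambda{L^5\sqrt A}.$$

By (S4), the annulus holds $\succcurlyeq r\lambda/A$ vortices.

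The rings in (iii) with $r_*/2L^6\le r\le r_*/L^6$ have $A\asymp t_b$ and $\lambda\gtrsim L^9\tau^{1/4}$, so this bound applies to them. Their sum is $\succcurlyeq P^2$, which completes (iii).

For (i), use the annulus $r_2/2\le r\le r_2$ with $r_2=\min(r_f/2,\ r_*/L^6)$. There $A\asymp t$. If $r_2\ge L^7\sqrt t$, we obtain $N\succcurlyeq\min(P,r_*^2/t)$. Otherwise that minimum is $\preccurlyeq1$. For $t\le2t_0$ the first alternative holds and gives $N\succcurlyeq P$. It remains to show that $N\succcurlyeq\sqrt P$ for $t\ge2t_0$.

*The residual population.* All points with $r_f/L^3\le r\le r_f/2$ are bulk points to which Lemmas 2 and 4 apply. Outside a set of weight $e^{-cL^2}$, a path from such a point turns through an angle $O(L^{3/2}\sqrt t/r)$ and keeps a radius of at least $\min(r/2,\ r_*/L^6)$.

Paths from two points separated by the small angle $\beta(r)=L^2\sqrt t/r$ therefore end much farther apart than $L$. By (S1),

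$$\|u(r,\beta(r))-u(r,0)\|\ge1,$$

and so $\|\partial_\theta u\|\succcurlyeq\sqrt P$ on the whole interval.

Now rotate by the fixed angle $\beta(r_f/2)=2L^2/\sqrt P$. At $r=r_f/2$, this changes $u$ by at least 1. At $r=r_f/L^3$, Lemma 4 shows that it changes $u$ by only $O(1/L)$. The triangle inequality and rotation invariance give

$$\|u(r_f/2,0)-u(r_f/L^3,0)\|\ge1/3.$$

Thus $\int\|\partial_ru\|\,dr\ge1/3$ over the interval, and (S4) gives $N\succcurlyeq\sqrt P$. This completes the proof of the theorem. ∎
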